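\documentclass{article}
\usepackage[a4paper,margin=1.5in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[1]{label=(\arabic*)}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\torso}[2]{#1\llbracket#2\rrbracket}

\begin{document}
\title{Quasi-4-Connected Components without Tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Grohe proved that every graph has a tree decomposition of adhesion
  at most $3$ whose torsos are minors of the graph and are
  quasi-4-connected or small complete graphs, and that such a
  decomposition can be found in cubic time. We give a short proof of
  both assertions. It consists of a single recursion, which treats
  separations of all orders up to $3$ together and relies only on
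  Menger's theorem and augmenting paths.

  A more careful implementation of the same recursion runs in time
  $O(n^2)$. This answers Grohe's question for a quadratic algorithm.
\end{abstract}

\section{Introduction}

If we cut a graph along a separator of order at most $2$ and repeat
this on the resulting parts, we are eventually left with 3-connected
graphs and very small cliques. This classical
procedure~\cite{mac37,hoptar73} reduces many problems on graphs to the
3-connected case. Grohe~\cite{gro16} found a decomposition that goes
one step further and also uses separators of order $3$.

To state his result we need some terminology. A \emph{separation} of a
graph $G$ is a partition $(Y,S,Z)$ of $V(G)$ into three possibly empty
sets such that no edge joins $Y$ to $Z$. Its \emph{order} is $|S|$. A
3-connected graph is \emph{quasi-4-connected} if none of its
separations $(Y,S,Z)$ of order $3$ has $|Y|,|Z|\ge2$. The \emph{torso}
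$\torso GX$ of a set $X\subseteq V(G)$ is the graph on $X$ in which
two distinct vertices are adjacent if they are adjacent in $G$ or have
neighbours in the same component of $G\setminus X$. A tree
decomposition $(T,\beta)$ has \emph{adhesion} at most $k$ if
$|\beta(t)\cap\beta(u)|\le k$ for all $tu\in E(T)$. We write $n$ and
$m$ for the numbers of vertices and edges of the input graph.

\begin{theo}[Decomposition Theorem, Grohe~\cite{gro16}]\label{theo:dec}
  Let $G$ be a graph. There is a tree decomposition $(T,\beta)$ of $G$
  of adhesion at most $3$ in which each torso $\torso G{\beta(t)}$
  \begin{enumerate}
  \item is a minor of $G$, and
  \item is quasi-4-connected or a complete graph with at most $4$
    vertices.
  \end{enumerate}
  Such a decomposition can be found in cubic time, that is, in time
  $O(n^2(n+m))$.
\end{theo}

The original proof first passes to the triconnected components. It
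then studies their tangles of order $4$ (in the sense of~\cite{gm10}),
determines how the minimal separations of such a tangle can cross, and
resolves the crossings by contracting a matching. The algorithm
computes these minimal separations for one tangle after another.

We show that the classical procedure of repeated cutting already
proves the whole theorem. Call a separation a \emph{split} if it
violates quasi-4-connectivity. We cut $G$ along any split of minimum
order and recurse on the two torsos. Two observations make this work.
First, both torsos are minors of $G$. As the next split is chosen in a
torso and not in $G$, the question of how two separations cross never
arises. Second, among any six fixed vertices, two lie on the same side
of the split we are looking for. Hence $O(n)$ flow computations find a
split, and as we cut fewer than $n$ times, the total time is cubic.

The complete proof is given in
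Sections~\ref{sec:prel}--\ref{sec:dec}. Grohe's second result, the
correspondence between quasi-4-connected components and tangles, is
neither used nor reproved here.

In the conclusions of~\cite{gro16}, Grohe asks for a quadratic or even
linear algorithm. In Section~\ref{sec:quad} we obtain a quadratic one,
essentially by not repeating unsuccessful flow computations.

\begin{theo}\label{theo:quad}
  A decomposition as in Theorem~\ref{theo:dec} can be found in time
  $O(n^2)$.
\end{theo}

\subsection{Related work}

The closest earlier work is by Carmesin and
Kurkofka~\cite[Section~3]{carkur25a}. For 3-connected graphs they give
a greedy construction that is much shorter than Grohe's. They take a
maximal nested set of separations of order $3$ that admits what they
call a claw-freeing ordering, and they analyse the torsos of its
splitting stars. This gives more structural information than
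Theorem~\ref{theo:dec}; for example, their decomposition distinguishes
all tangles of order $4$. They do not address the running time.

The existence part of our proof builds on theirs. The idea of choosing
separations greedily, the use of a cycle and Menger's theorem in
Lemma~\ref{lem:split}, and the induction over the two torsos all occur
there (see \cite[Lemmas~3.1, 3.4 and~3.5]{carkur25a}; the case $k=3$ of
Lemma~\ref{lem:split} has a different proof in
\cite[Section~4.3]{gro16}). We apply the induction to the theorem
itself, which removes the nested sets, their orderings and their
translation into tree decompositions. Choosing splits of minimum order
also removes the preliminary decompositions into biconnected and
triconnected components. The larger saving is in the algorithmic part,
for which I know of no earlier proof other than Grohe's, and where a
pigeonhole argument now replaces the tangles.

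Testing connectivity by flows from a few fixed vertices is an idea of
Kleitman~\cite{kle69} and Even~\cite{eve75}. Extremal minimum cuts are
also used by Grohe, who spends time $O(n^2(n+m))$ on finding the first
separator of his decomposition \cite[Lemma~5.6]{gro16}.

Canonical decompositions of 3-connected graphs, with separators that
may contain edges, are constructed in~\cite{carkur25b,kurpla25} by
considerably longer arguments. Korhonen~\cite{kor24} computes $k$-lean
tree decompositions in linear time for every fixed $k$. Their torsos
are not required to be minors of the graph.

\section{Preliminaries}\label{sec:prel}

Graphs are finite, simple and nonempty, and $|G|$ is the number of
vertices of $G$. By $N(W)$ we denote the set of vertices outside $W$
with a neighbour in $W$. A separation $(Y,S,Z)$ is \emph{proper} if
$Y,Z\neq\emptyset$. For $k\ge0$, a graph is \emph{$k$-connected} if it
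has more than $k$ vertices and no proper separation of order less than
$k$. In particular, every graph is $0$-connected.

A \emph{tree decomposition} $(T,\beta)$ of $G$ consists of a tree $T$
and \emph{bags} $\beta(t)\subseteq V(G)$, for $t\in V(T)$, such that
every edge of $G$ lies in a bag and, for every vertex of $G$, the nodes
whose bags contain it form a nonempty subtree.

We use two textbook facts~\cite{die17}. Every clique of a graph is
contained in some bag of any given tree decomposition. And by Menger's
theorem, any two sets of at least three vertices in a 3-connected
graph are linked by three disjoint, possibly trivial, paths.

Note that distinct $v,w\in X$ are adjacent in $\torso GX$ if and only
if $G$ has a path (equivalently, a walk) from $v$ to $w$ with no inner
vertex in $X$. The following lemma is folklore.

\begin{lem}\label{lem:torso}
  Let $X\subseteq V(G)$ and $H:=\torso GX$.
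  \begin{enumerate}
  \item $\torso HW=\torso GW$ for all $W\subseteq X$.
  \item The separations of $H$ are precisely the triples
    $(Y\cap X,S,Z\cap X)$, where $(Y,S,Z)$ is a separation of $G$ with
    $S\subseteq X$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) A path of $G$ with ends in $W$ becomes a path of $H$ if we omit
  its vertices outside $X$. A path of $H$ becomes a walk of $G$ if we
  replace each edge by a path with no inner vertex in $X$. Neither
  operation creates an inner vertex in $W$.

  (2) Each such triple is a separation of $H$, because every path of
  $G$ from $Y$ to $Z$ has an inner vertex in $S\subseteq X$.
  Conversely, let $(Y',S,Z')$ be a separation of $H$. The
  neighbourhood of a component of $G\setminus X$ is a clique of $H$,
  so it does not meet both $Y'$ and $Z'$. Adding the components with a
  neighbour in $Y'$ to $Y'$ and all others to $Z'$ gives the desired
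  separation of $G$.
\end{proof}

\section{Splits}\label{sec:splits}

A \emph{split} of $G$ is a proper separation of order at most $2$, or
a separation $(Y,S,Z)$ of order $3$ with $|Y|,|Z|\ge2$. It is
\emph{minimum} if $G$ has no split of smaller order. A graph without a
split is quasi-4-connected if it has at least four vertices. Otherwise
it is complete, because two nonadjacent vertices would be the sides of
a split.

\subsection{The Torsos of a Minimum Split}

\begin{lem}[Splitting Lemma]\label{lem:split}
  Let $(Y,S,Z)$ be a minimum split of $G$ and $k:=|S|$. Then
  $\torso G{Y\cup S}$ and $\torso G{S\cup Z}$ arise from $G[Y\cup S]$
  and $G[S\cup Z]$ by making $S$ a clique, and both are $k$-connected
  minors of $G$.
\end{lem}

\begin{proof}
  By symmetry it suffices to consider $H:=\torso G{S\cup Z}$. A proper
  separation of order less than $k$ would be a split, so $G$ is
  $k$-connected. By Lemma~\ref{lem:torso}(2), so is $H$. Moreover,
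  every component of $G[Y]$ has all of $S$ as its neighbourhood. Hence
  $H$ is $G[S\cup Z]$ with $S$ made a clique.

  It remains to find $H$ as a minor. If $k\le1$, it is a subgraph of
  $G$. If $k=2$, we contract one component of $G[Y]$ onto a vertex of
  $S$ and delete the rest of $Y$.

  Let $k=3$. In $F:=G[Y\cup S]$, the vertices of $Y$ have degree at
  least $3$ and those of $S$ have degree at least $1$. As $|Y|\ge2$,
  \[
    2|E(F)|\ \ge\ 3|Y|+3\ >\ 2|Y|+4\ =\ 2(|F|-1).
  \]
  Thus $F$ contains a cycle $C$. Take three disjoint paths of $G$ from
  $S$ to $V(C)$, each meeting $C$ only in its last vertex. None of them
  enters $Z$, since it would need a second vertex of $S$ to leave $Z$
  again. Contracting each path onto its first vertex turns $C$ into a
  cycle through all of $S$. We contract this cycle to a triangle on
  $S$, delete what remains of $Y$, and obtain $H$.
\end{proof}

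\subsection{Finding a Minimum Split}

Let $y\in V(G)$, and let $P$ be a set of two other vertices. A
separation $(Y,S,Z)$ with $y\in Y$ and $P\subseteq Z$ is a
\emph{$(y,P)$-separation}. If it is a split, we call it a
\emph{$(y,P)$-split}.

\begin{lem}\label{lem:flow}
  Given $G$, $y$ and $P$, in time $O(n+m)$ we can find a $(y,P)$-split
  of least order or decide that there is no $(y,P)$-split.
\end{lem}

\begin{proof}
  We compute a $(y,P)$-separation $(Y^*,S^*,Z^*)$ of least order and,
  subject to this, with $|Y^*|$ maximum, or find that there is none of
  order at most $3$. This suffices: if there is any $(y,P)$-split
  $(Y,S,Z)$, then $(Y^*,S^*,Z^*)$ is a split as well. Indeed, either
  $|S^*|\le2$, or $|S^*|=|S|=3$, and then $|Y^*|\ge|Y|\ge2$ and
  $|Z^*|\ge|P|=2$.

  The computation is the standard one of Ford and
  Fulkerson~\cite{forful62}, which we recall for completeness. Form a
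  network with an arc $v^-v^+$ for each vertex $v$ and arcs $v^+w^-$,
  $w^+v^-$ for each edge $vw$. The arcs $v^-v^+$ with
  $v\notin P\cup\{y\}$ have capacity $1$, and all others have infinite
  capacity. The source is $y^-$, the sinks are the $z^+$ with
  $z\in P$, and a \emph{cut} is a set of nodes containing the source
  and no sink. A $(y,P)$-separation $(Y,S,Z)$ yields the cut
  $\{v^-\mid v\in Y\cup S\}\cup\{v^+\mid v\in Y\}$ of capacity $|S|$.
  Conversely, a cut $A$ of finite capacity $c$ yields a
  $(y,P)$-separation of order at most $c$ with
  $Y:=\{v\mid v^+\in A\}$ and $S:=N(Y)$, because the arc $v^-v^+$
  leaves $A$ for every $v\in N(Y)$.

  After at most four unit augmentations, each in linear time, we have
  a flow of value $4$, which excludes $(y,P)$-separations of order at
  most $3$, or a maximum flow. In the latter case, the minimum cuts
  are the cuts that no residual arc leaves. So the nodes with no
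  residual path to a sink form a minimum cut that contains all others,
  and this cut yields $(Y^*,S^*,Z^*)$.
\end{proof}

\begin{lem}\label{lem:six}
  In time $O(n(n+m))$ we can find a minimum split of $G$ or decide
  that $G$ has no split.
\end{lem}

\begin{proof}
  If $n<6$, we use brute force. Otherwise we fix a set $R$ of six
  vertices. For every split $(Y,S,Z)$, at least three vertices of $R$
  lie outside $S$, so two of them lie on the same side. Up to
  exchanging its sides, every split is therefore a $(y,P)$-split with
  $P\subseteq R$. We apply Lemma~\ref{lem:flow} to the at most $15n$
  such pairs $(y,P)$ and return a split of least order among those
  found.
\end{proof}

\section{Decomposition into Quasi-4-Connected Torsos}\label{sec:dec}

\begin{proof}[Proof of the Decomposition Theorem~\ref{theo:dec}]
  We construct $(T,\beta)$ recursively.
  \begin{itemize}
  \item If $G$ has no split, then $T$ has a single node, with bag
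    $V(G)$.
  \item Otherwise, choose a minimum split $(Y,S,Z)$ and recursively
    decompose the smaller graphs $G_1:=\torso G{Y\cup S}$ and
    $G_2:=\torso G{S\cup Z}$. As $S$ is a clique of $G_i$, the
    decomposition of $G_i$ has a node $t_i$ whose bag contains $S$.
    Join the two decompositions by the edge $t_1t_2$.
  \end{itemize}
  We show by induction on $|G|$ that $(T,\beta)$ is as required, and
  that $|T|\le|G|-k$ whenever $G$ is $k$-connected. This is clear if
  $G$ has no split, so consider the second case.

  Every vertex and every edge of $G$ belongs to $G_1$ or $G_2$, and
  \[
    V(G_1)\cap V(G_2)=S=\beta(t_1)\cap\beta(t_2).
  \]
  Hence $(T,\beta)$ is a tree decomposition of $G$ of adhesion at most
  $3$. For a node $t$ of the decomposition of $G_i$ we have
  $\torso G{\beta(t)}=\torso{G_i}{\beta(t)}$ by
  Lemma~\ref{lem:torso}(1). By induction, this graph satisfies (2) and
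  is a minor of $G_i$. By the Splitting Lemma, it is thus a minor of
  $G$. The same lemma says that both $G_i$ are $|S|$-connected, so
  \[
    |T|\le(|G_1|-|S|)+(|G_2|-|S|)=|G|-|S|.
  \]
  If $G$ is $k$-connected then $|S|\ge k$, and the induction is
  complete.

  Taking $k=0$ we get $|T|\le n$. So the recursion uses fewer than $n$
  splits and has fewer than $2n$ calls. Each call works on a minor of
  $G$, which has at most $n$ vertices and $m$ edges. By
  Lemma~\ref{lem:six}, the search for a minimum split takes time
  $O(n(n+m))$. This time also suffices to build $G_1,G_2$ and to
  search the bags for $t_1,t_2$. The total is $O(n^2(n+m))$.
\end{proof}

\begin{rem}
  The torso at a node $t$ is often defined instead as $G[\beta(t)]$
  with the sets $\beta(t)\cap\beta(u)$, for $tu\in E(T)$, made into
  cliques. For our decomposition the two definitions agree. Each of
  these sets is a clique of $\torso G{\beta(t)}$, by the same
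  induction. Conversely, in any tree decomposition the neighbourhood
  of a component of $G\setminus\beta(t)$ is contained in one of them.
\end{rem}

\section{Decomposition in Quadratic Time}\label{sec:quad}

The algorithm above starts its search afresh after every split. This
is unnecessary, because by Lemma~\ref{lem:torso}(2), cutting creates
no new splits:
\begin{itemize}
\item[$(*)$] If $(Y,S,Z)$ is a split of a torso of a graph $H$, then
  $H$ has a split $(Y',S,Z')$ with $Y\subseteq Y'$ and
  $Z\subseteq Z'$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{theo:quad}]
  We carry out the recursion of Section~\ref{sec:dec} by maintaining a
  collection of \emph{pieces}, initially just $G$. Cutting a piece
  along a minimum split replaces it by its two torsos. We cut fewer
  than $n$ times and duplicate at most three vertices each time, so the
  pieces always have fewer than $4n$ vertices in total. In particular,
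  all torsos can be built, and all nodes $t_1,t_2$ found, in total time
  $O(n(n+m))$. It remains to find the splits.

  We proceed in rounds $k=0,1,2,3$. In round $k$ we cut along splits of
  order $k$ until no piece has one. By $(*)$, no piece has a split of
  smaller order during this round, so all splits we use are minimum.
  Pieces with fewer than six vertices are handled by brute force. On
  any other piece $H$ we run the following \emph{scan}.

  List the vertices of $H$, and let $R$ consist of the first six. Go
  through the list, skipping vertices that are no longer in $H$, and
  \emph{test} each vertex $y$: look for a split $(Y,S,Z)$ of $H$ of
  order $k$ with $y\in Y$ and $|Z\cap R|\ge2$. This takes at most $15$
  applications of Lemma~\ref{lem:flow}. If there is no such split, we
  say that $y$ \emph{fails} and move on. Otherwise we cut $H$ along the
  split found.
  \begin{itemize}
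  \item If $y\in R$, we abort the scan and treat both torsos as new
    pieces.
  \item If $y\notin R$, we treat $\torso H{Y\cup S}$ as a new piece and
    continue the present scan with $H:=\torso H{S\cup Z}$.
  \end{itemize}

  By $(*)$, a vertex that has failed would also fail at any later
  moment of the same scan. So it is never in the side $Y$ of a split
  used by this scan, and it stays in $H$. A scan only gets past $R$ if
  all vertices of $R$ fail, and therefore $R\subseteq V(H)$ throughout.
  If the scan reaches the end of its list, then $V(H)$ is exactly the
  set of vertices that have failed. As every split has two vertices of
  $R$ on one side, $H$ then has no split of order $k$, and it is
  finished for this round.

  Let us count the tests in one round. Fewer than $n$ succeed, as each
  success leads to a cut. Hence fewer than $n$ scans are aborted, each
  after at most five failures. The failures in all other scans
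  correspond to the vertices of the finished pieces, of which there are
  fewer than $4n$. So there are fewer than $10n$ tests, and the
  algorithm runs in time $O(n(n+m))$.

  Finally, we reduce to $m\le4n$ by the usual sparsification (compare
  \cite[Section~2.1]{kor24}). Nagamochi and Ibaraki~\cite{nagiba92}
  compute in time $O(n+m)$ a spanning subgraph $G'$ of $G$ with at most
  $4n$ edges such that the ends of every edge in $E(G)\setminus E(G')$
  are joined by four internally disjoint paths in $G'$. Then $G$ and
  $G'$ have the same separations of order at most $3$. By
  Lemma~\ref{lem:torso}(2), $\torso GX$ and $\torso{G'}X$ have the same
  splits for every $X$, and by Lemma~\ref{lem:torso}(1), every piece is
  a torso of the input graph. Thus a run of the recursion on $G'$ is
  also a valid run on $G$, with the same tree and the same bags. It
  takes time $O(n^2)$.
\end{proof}

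\section{Conclusions}

Grohe's Decomposition Theorem, including its time bound, follows by
cutting along minimum splits for as long as there are any. The only
step that depends essentially on the order being at most $3$ is the
Splitting Lemma, where one cycle provides the clique on the separator.
For order $4$, no lower bound on the size of a side can do the same: if
the side is drawn in a disc with the separator on the boundary, it
cannot be contracted to a $K_4$ on the separator.

Grohe's question for a linear time algorithm is not settled by our
argument, which spends linear time on each of a linear number of flow
computations. The techniques of~\cite{kor24} seem a natural starting
point for it.

\end{document}
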